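# COVARIANT ACTIONS for ALL SELF-DUAL FIELDS

Claude

*Autonomous unpublished manuscript*

## CONTENTS

Preface

1. Introduction: Motivation; Known models; Results; Outline
2. General field strengths: Equations; Polarization sum; Potentials
3. General action: Operators; Gauge invariance; Constraints; Solutions; Gauge fixing; Masses; Examples
4. Quadratic actions: States; Signature

References

## PREFACE

The main general result of Siegel's *Introduction to String Field Theory* [0.1] is one free, local, covariant action for arbitrary representations of the Poincaré group. Its sect. 4.1 names a possible exception, the self-dual representations.

This paper settles that exception. We prove that no covariant quadratic action with finitely many fields describes a self-dual massless boson alone. We then add one scalar that is pure gauge, and give a single formula for an action that does describe it, for every spin and Young diagram.

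No proof depends on the exercises.

## 1. INTRODUCTION

### 1.1. Motivation

A massless particle of finite spin in $D$ dimensions is labeled by an irreducible representation $W$ of Spin($D-2$), with highest weight $(s_1,\dots,s_r)$. For even $D$, a reflection takes $W$ to its mirror image $\widetilde W$, with $s_r\to-s_r$. We call $W$ *self-dual* if $D$ is even and $s_r\neq0$. For bosons this includes every Young diagram with $r$ rows.

In $D=2$ mod 4 a real bosonic field can carry $W$ without $\widetilde W$. Examples are the 4-form of the IIB string, the chiral 2-form in $D=6$, and the (2,2) and (2,1) tensors of Hull's six-dimensional multiplets [1.1]. In $D=0$ mod 4 the two representations are particle and antiparticle, and their relative phase is the electric-magnetic duality rotation.

The method of adding 2+2 dimensions to the light cone [0.1,1.2] extends graded symmetrizations and traces, but not the $\epsilon$-tensor. For bosons it therefore yields only the sum $W\oplus\widetilde W$.

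### 1.2. Known models

Covariant actions without a self-duality condition are known for all Young diagrams [1.2,3].

For self-dual *forms*, Marcus and Schwarz pointed out the obstruction to an ordinary covariant action [1.4]. It has been avoided by giving up manifest covariance [1.5], squaring the constraint [1.6], using infinitely many fields [1.7], or adding a decoupled partner of negative norm [1.8]. Pasti, Sorokin, and Tonin (PST) instead introduced a scalar that is pure gauge [1.9]; see [1.10] for a polynomial version. We take the idea of this scalar from PST.

Less is known beyond forms:

- Henneaux, Lekeu, Leonard, and collaborators found actions in terms of "prepotentials" for the chiral (2,2) and (2,1) tensors and for duality-symmetric higher spins in $D=4$, and outlined the extension to other diagrams [1.11]. These actions are not manifestly covariant.
- Basile gave covariant actions for rectangular diagrams of any width, but in $D=6$ they propagate two fields of the same chirality [1.12].
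- The closest work is that of Chen, Joung, and Mkrtchyan [1.13]. From Chern-Simons theories in AdS they obtain manifestly covariant actions, without doubling, for rectangular diagrams with two columns. Their construction uses conformal symmetry, which nonrectangular diagrams lack.

We know of no manifestly covariant action in $D\ge4$ for a single self-dual boson with a nonrectangular diagram or with more than two columns.

### 1.3. Results

Let $W$ be any nontrivial irreducible representation, bosonic or fermionic, in any $D\ge4$. Let $C$ be its field strength, and $N(\partial)/\Box$ the covariant propagator of $C$. (The polynomial $N$ is given explicitly in sect. 2.2.) Our fields are a real scalar $t(x)$ with timelike gradient and a prepotential $Z$ with as many components as $C$. Expand for large $\tau$:

$$\frac{N(\partial+\tau\,\partial t)}{(\partial+\tau\,\partial t)^2}=\sum_j G_j\,\tau^{-j}\ .\tag{1.3.1}$$

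Each $G_j$ is a differential operator of finite order. The action and field strength are

$$S=\int d^Dx\;Z^\dagger G_2Z\ ,\qquad C=G_1Z\ .\tag{1.3.2}$$

For real fields $S$ has a factor $\frac12$. We prove:

**(A)** $S$ is local and manifestly Poincaré invariant, and has a gauge invariance that shifts $t$ arbitrarily.

**(B)** For every $t$, its field equations are exactly the standard free equations for $C$. Locally, solutions modulo gauge transformations correspond one-to-one to solutions $C$.

**(C)** The spectrum is one copy of $W$, together with its antiparticle if $Z$ is complex. Norms and energies are positive.

**(D)** Take any local, Lorentz-invariant, quadratic action for finitely many tensor fields, with any number of derivatives. If its massless states have positive norm, then $W$ and $\widetilde W$ occur equally often.

Statements (A-C) also hold for complex massive fields in $D\ge3$. By (D), the nonquadratic dependence of (1.3.2) on an extra field cannot be traded for finitely many auxiliary fields that enter quadratically.

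We treat only free fields of finite spin in flat space. Like the actions of [1.11], (1.3.2) is first order in time derivatives but generally of higher order in spatial ones.

### 1.4. Outline

Chapt. 2 describes the field strength and its potentials, without reference to $t$. Statements (A-C) are derived in chapt. 3. Statement (D) is derived in chapt. 4, which can be read independently.

## 2. GENERAL FIELD STRENGTHS

### 2.1. Equations

The metric is $(-+\cdots+)$, and $p_a=-i\partial_a$. The Lorentz generators act on vectors as $(M_{ab}w)^c=\delta_a^cw_b-\delta_b^cw_a$.

Put $k=|s_1|>0$. The field strength takes values in the irreducible complex Lorentz representation $V$ with highest weight $(k,s_1,\dots,s_r)$. For bosons this is the Young diagram of $W$ with its first row repeated. We give $V$ a positive hermitian product for which rotations are antihermitian and boosts are hermitian.

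The boost along a unit spatial vector has eigenvalues among $-k,-k+1,\dots,k$. For $p$ on the forward light cone, let $W_p\subset V$ be the eigenspace with eigenvalue $k$ of the boost along $\mathbf p$. It is a copy of $W$. The null rotations that fix $p$ raise the boost eigenvalue, so their generators annihilate $W_p$.

The field equation is eq. (2.2.8) of [0.1]:

$$\mathcal D_a(\partial)\,C=0\ ,\qquad \mathcal D_a(p)=kp_a+M_{ab}p^b\ .\tag{2.1.1}$$

The Lorentz algebra gives

$$p^a\mathcal D_a=kp^2\ ,\tag{2.1.2a}$$

$$[\mathcal D_a,\mathcal D_b]=p_b\mathcal D_a-p_a\mathcal D_b-p^2M_{ab}\ .\tag{2.1.2b}$$

In particular (2.1.1) implies $\Box C=0$.

On the forward cone, $\mathcal D_0=M_{0i}p^i-kp^0$ has kernel $W_p$. The remaining components $x^a\mathcal D_a$, with $x\cdot p=0$, are null rotations. The common kernel of the $\mathcal D_a(p)$ is therefore exactly $W_p$.

### 2.2. Polarization sum

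Define

$$\Pi(p)=\frac1{(2k)!}\prod_{j=-k}^{k-1}\left(M_{0i}p^i-jp^0\right)-\text{traces}\ ,\qquad N(\partial)=\Pi(-i\partial)\ .\tag{2.2.1}$$

Here "traces" is the unique multiple of $p^2$ whose subtraction makes $\partial^2\Pi/\partial p^a\partial p_a$ vanish. In $D=4$ these are Weinberg's matrices [2.1]. The polynomial $\Pi$ is homogeneous of degree $2k$ and has hermitian coefficients. On the forward cone,

$$\Pi(p)=(p^0)^{2k}e(\mathbf p)\ ,\tag{2.2.2}$$

where $e(\mathbf p)$ is the orthogonal projector onto $W_p$.

Any connected Lorentz transformation $g$ is a null rotation fixing $p$, followed by a boost along $\mathbf p$, followed by a rotation. Under $e\to geg^\dagger$ the first leaves $e$ fixed, the second scales it as $(p^0)^{2k}$ scales, and the third rotates $\mathbf p$. Thus, on the cone,

$$g\,\Pi(p)\,g^\dagger=\Pi(gp)\ .\tag{2.2.3}$$

A polynomial that vanishes on the forward cone is divisible by $p^2$, and vanishes identically if it is also traceless. So (2.2.3) holds for all $p$. The same divisibility gives

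$$\mathcal D_a(p)\,\Pi(p)=0\mod p^2\ .\tag{2.2.4}$$

If $C$ transforms with $g$, the fields on which $N$ acts transform with $g^{\dagger-1}$.

### 2.3. Potentials

On differential operators, $\dagger$ will include integration by parts, and $\mathcal D_a$ without an argument will mean $\mathcal D_a(\partial)$. We need two facts about smooth fields on a convex open set:

$$\mathcal D_aC=0\quad\Rightarrow\quad C=N\psi\ \text{ for some $\psi$ with }\ \Box\psi=0\ ;\tag{2.3.1a}$$

$$\Box\psi=N\psi=0\quad\Rightarrow\quad\psi=\mathcal D_a^\dagger\chi^a\ \text{ for some $\chi^a$ with }\ \Box\chi^a=0\ .\tag{2.3.1b}$$

In $D=4$, $\psi$ is the Hertz potential of [2.2].

We first prove the algebraic version. Let $A=\mathbf C[p]/(p^2)$ and $\overline{\mathcal D}_a(p)=kp_a+M_{ab}^\dagger p^b$. By (2.2.4) and its conjugate, consecutive maps compose to zero in

$$A\otimes V^{\oplus D}\ \xrightarrow{\ \overline{\mathcal D}\ }\ A\otimes V\ \xrightarrow{\ \Pi\ }\ A\otimes V\ \xrightarrow{\ \mathcal D\ }\ A\otimes V^{\oplus D}\ .\tag{2.3.2}$$

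We claim this sequence is exact at the two middle terms.

Let $Q_n$ be the degree-$n$ part of the cokernel of $\overline{\mathcal D}$, and $\Gamma_d$ the degree-$d$ part of the kernel of $\mathcal D$. Then $\Pi$ induces Lorentz-covariant maps $Q_n\to\Gamma_{n+2k}$. They are nonzero for all $n\ge0$, since $(p^0)^n\Pi$ does not vanish on the cone. By Schur's lemma it suffices to show that each $Q_n$ and $\Gamma_d$ is irreducible or zero, and that $\Gamma_d=0$ for $d<2k$.

Consider $Q_n$ first. By (2.1.2a) the cokernel is the same over $\mathbf C[p]$ as over $A$. So $Q_n$ is the conjugate dual of the space of homogeneous polynomial solutions $C(x)$ of (2.1.1) of degree $n$.

The $n$th derivatives of such a solution form an element of $V\otimes(\mathbf C^D)^{\otimes n}$, symmetric and traceless in the vector indices. The quadratic Casimir of this product is a constant plus twice the sum, over pairs of factors, of

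$$\Omega=-\tfrac12M^{ab}\otimes M_{ab}\ .$$

On two vector factors $\Omega$ is permutation minus trace, so it equals 1 here. On $V$ and a vector factor it sends $C_a\to-M_{ab}C^b$, so (2.1.1) says $\Omega=k$.

These are also the values of $\Omega$ on the product of the highest-weight vectors. That vector generates a constituent of multiplicity one, and all other constituents have strictly smaller Casimir [2.3]. The solutions therefore lie in a single irreducible representation, as required.

Next let $U\subset\Gamma_d$ be irreducible, and fix $q$ on the forward cone. Evaluation at $q$ maps $U$ into $W_q$. This map is nonzero, because the Lorentz group is transitive on the forward cone.

Null rotations act trivially on $W_q$, so evaluation factors through the quotient of $U$ by the images of their generators. That quotient is the lowest boost eigenspace of $U$. It is irreducible under Spin($D-2$), and so is isomorphic to $W$. From $(gf)(q)=gf(g^{-1}q)$, its boost eigenvalue is $k-d$.

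These data determine $U$ up to isomorphism. The evaluations of two embeddings $U\to\Gamma_d$ are proportional, and an embedding is determined by its evaluation, so the multiplicity is one. Finally, $U$ has the weight $(k-d,s_1,\dots,s_r)$, and all its boost eigenvalues have magnitude at most $d-k$. Since the Weyl group exchanges the first two entries, $d-k\ge|s_1|=k$. This proves exactness of (2.3.2).

To pass to fields we use the Ehrenpreis-Malgrange-Palamodov theorem [2.4]: *the smooth functions on a convex open set form an injective module over $\mathbf C[\partial]$.* It follows that the smooth solutions of the wave equation form an injective $A$-module $\mathcal H$.

The transpose of (2.3.2) is its complex conjugate, and so is exact. Applying $\mathrm{Hom}_A(\,\cdot\,,\mathcal H)$ to it gives (2.3.1). Adjoining another polynomial variable preserves exactness, so (2.3.1) also holds for fields that depend smoothly on a parameter.

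### Exercises

(1) For $D=4$, write $C$ as a symmetric spinor of rank $2k$. Show that $\Pi$ is proportional to the symmetrized product of $2k$ factors $p_{\alpha\dot\alpha}$.

## 3. GENERAL ACTION

### 3.1. Operators

Let $t$ be smooth and increase toward the future, with $v_a=\partial_at$ timelike. Introduce a real formal parameter $\tau$ and the commuting derivatives

$$\nabla_a=\partial_a+\tau v_a\ ,\qquad\nabla^2=\tau^2v^2+\tau B+\Box\ ,\qquad B=[\Box,t]\ .\tag{3.1.1}$$

We work with Laurent series in $1/\tau$ whose coefficients are differential operators. Among these, $\nabla^2$ has the inverse

$$\frac1{\nabla^2}=\frac1{\tau^2v^2}\sum_{n\ge0}\left[-(\tau B+\Box)\frac1{\tau^2v^2}\right]^n\ ,\tag{3.1.2}$$

which commutes with $\nabla_a$ and with constant matrices. This defines (1.3.1):

$$G(\tau)=N(\nabla)\frac1{\nabla^2}=\sum_jG_j\tau^{-j}\ .\tag{3.1.3}$$

Only the terms $n\le2k$ of (3.1.2) contribute to $G_2$. Hence $G_2$ is a differential operator, with coefficients polynomial in $1/v^2$ and the derivatives of $t$. By (2.2.3), the action (1.3.2) is Poincaré invariant, with $t$ a scalar and $Z\to g^{\dagger-1}Z$. The traces in (2.2.1) change $G$ only by a polynomial in $\tau$, so they can be dropped in computing $G_1$ and $G_2$.

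We now derive the identities satisfied by the $G_j$. First, $\nabla(\tau)^\dagger=-\nabla(-\tau)$ gives $G(\tau)^\dagger=G(-\tau)$, so

$$G_j^\dagger=(-1)^jG_j\ .\tag{3.1.4}$$

In particular $S$ is real.

Second, the derivations $[\,\cdot\,,t]$ and $\partial/\partial\tau$ agree on $\nabla_a$, and hence on $G$. Thus

$$[G_{j+1},t]=-jG_j\ .\tag{3.1.5}$$

We call an operator *tangential* if it commutes with $t$. Its action on a surface $t=c$ then depends only on the restriction of the field to that surface. By (3.1.5), $G_1$ is tangential.

Third, a variation $\delta t=\epsilon(x)$ gives $\delta\nabla_a=\tau[\nabla_a,\epsilon]$. So $\delta G=\tau[G,\epsilon]$, or

$$\delta G_j=[G_{j+1},\epsilon]\ .\tag{3.1.6}$$

Fourth, $\mathcal D_a(\nabla)G$ is polynomial in $\tau$ by (2.2.4). Its negative powers give

$$\mathcal D_aG_j+\sigma_aG_{j+1}=0\quad(j\ge1)\ ,\qquad\sigma_a=\mathcal D_a(v)=[\mathcal D_a,t]\ .\tag{3.1.7}$$

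To use this, we split (2.1.1) into an evolution operator $E$ and constraints $\mathcal T_a$:

$$u^a=\frac{v^a}{kv^2}\ ,\qquad E=u^a\mathcal D_a\ ,\qquad\mathcal T_a=\mathcal D_a-\sigma_aE\ .\tag{3.1.8}$$

Since $u^a\sigma_a=1$,

$$[E,t]=1\ ,\qquad[\mathcal T_a,t]=0\ ,\qquad v^a\mathcal T_a=0\ .\tag{3.1.9}$$

For $j\ge1$, (3.1.7) and its adjoint then become

$$EG_j=-G_{j+1}\ ,\qquad G_jE^\dagger=G_{j+1}\ ,\qquad\mathcal T_aG_j=G_j\mathcal T_a^\dagger=0\ .\tag{3.1.10}$$

### 3.2. Gauge invariance

The gauge transformations are

$$\delta t=\epsilon\ ,\qquad\delta Z=-E^\dagger(\epsilon Z)+\mathcal T_a^\dagger\xi^a\ ,\tag{3.2.1}$$

with arbitrary parameters $\epsilon(x)$ and $\xi^a(x)$.

By (3.1.10), $\xi$ drops out of both $S$ and $C$. For $\epsilon$, (3.1.6) and (3.1.10) give

$$\begin{aligned}\delta S&=\int Z^\dagger\left([G_3,\epsilon]-\epsilon EG_2-G_2E^\dagger\epsilon\right)Z\\&=\int Z^\dagger\left([G_3,\epsilon]+\epsilon G_3-G_3\epsilon\right)Z=0\ .\end{aligned}\tag{3.2.2}$$

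This proves (A). It also shows that the field equation of $t$ follows from that of $Z$, which is $G_2Z=0$.

The field strength is invariant on shell:

$$\delta C=[G_2,\epsilon]Z-G_1E^\dagger\epsilon Z=-\epsilon\,G_2Z\ .\tag{3.2.3}$$

Furthermore $\mathcal D_aC=-\sigma_aG_2Z$ and $G_2Z=-u^a\mathcal D_aC$. Therefore

$$G_2Z=0\quad\Longleftrightarrow\quad\mathcal D_aC=0\ .\tag{3.2.4}$$

For (B), it remains to show that every solution $C$ occurs, and that $Z$ contains no physical information beyond $C$.

### 3.3. Constraints

The second point requires an identity for the constraints. Let $\mathcal I$ be the set of operators $X^a\mathcal T_a$, where the $X^a$ are arbitrary matrix differential operators. It is closed under left multiplication and under commutation with $t$.

We first show that $\mathcal I$ is closed under right multiplication by $E$. Combining (2.1.2a,b) and contracting with $u^a$ gives $Y_b{}^c\mathcal D_c=0$, where

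$$Y_b{}^c=u^a\left[(\mathcal D_a+\partial_a)\delta_b^c-(\mathcal D_b+\partial_b)\delta_a^c+\tfrac1kM_{ab}\partial^c\right]\ .\tag{3.3.1}$$

The matrix $y_b{}^c=[Y_b{}^c,t]$ equals $(1+1/k)\delta_b^c$ plus terms proportional to $v^c$. Suppressing indices, (3.1.9) gives $y\mathcal T=(1+1/k)\mathcal T$.

Commuting $Y\mathcal D=0$ with $t$ once and twice gives $Y\sigma=-y\mathcal D$ and $y\sigma=0$. Hence $Y\sigma=-y\mathcal T$, and

$$0=Y(\mathcal T+\sigma E)=Y\mathcal T-\left(1+\tfrac1k\right)\mathcal TE\ .\tag{3.3.2}$$

So $\mathcal IE\subset\mathcal I$.

The converse also holds. For any differential operator $\mathcal O$,

$$\mathcal OE\in\mathcal I\quad\Rightarrow\quad\mathcal O\in\mathcal I\ .\tag{3.3.3}$$

To see this, let $\mathcal O_n$ be the $n$-fold commutator of $\mathcal O$ with $t$. Commuting $\mathcal OE$ with $t$ a total of $n+1$ times gives

$$\mathcal O_{n+1}E+(n+1)\mathcal O_n\in\mathcal I\ .$$

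Since $\mathcal O_n=0$ for large $n$, downward induction puts every $\mathcal O_n$ in $\mathcal I$, including $\mathcal O_0=\mathcal O$.

Now take $R_b{}^c=\Box\delta_b^c-\frac1k\mathcal D_b\partial^c$. By (2.1.2a), $R\mathcal D=0$. Thus $(R\sigma)E=-R\mathcal T\in\mathcal I$, and (3.3.3) gives $R_b{}^c\sigma_c=X_b{}^c\mathcal T_c$ for some differential operators $X_b{}^c$. The adjoint of this equation is

$$\sigma_b^\dagger\Box+L\,\mathcal D_b^\dagger=\mathcal T_c^\dagger(X_b{}^c)^\dagger\ ,\qquad L\equiv\tfrac1k\sigma_a^\dagger\partial^a\ .\tag{3.3.4}$$

### 3.4. Solutions

The operator $L$ converts the potential $\psi$ of sect. 2.3 into a prepotential. Commuting $k\Box=\partial^a\mathcal D_a$ with $t$ gives the operator identity $kB=kv^2E+\partial^a\sigma_a$. Since $B^\dagger=-B$, its adjoint is

$$L=B+E^\dagger v^2\ .$$

The $\tau^0$ term of $G\nabla^2=N(\nabla)$ is $G_0\Box+G_1B+G_2v^2=N$. Using $G_2=G_1E^\dagger$, this becomes

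$$N=G_1L+G_0\Box\ .\tag{3.4.1}$$

Let $C$ solve (2.1.1) on a convex open set. By (2.3.1a), $C=N\psi$ with $\Box\psi=0$. Then $Z=L\psi$ satisfies $G_1Z=C$. *Every solution $C$ therefore occurs, for every $t$.*

Conversely, suppose $G_1Z=0$ near a point $x_0$. For $c$ near $t(x_0)$, solve the local Cauchy problem

$$\Box\psi_c=0\ ;\qquad\psi_c=0\ ,\quad v\cdot\partial\psi_c=Z\quad\text{on }t=c\ .\tag{3.4.2}$$

The surfaces are spacelike, so the solution exists and is smooth in $(x,c)$ near $(x_0,t(x_0))$.

On $t=c$ we have $\partial_a\psi_c=v_aZ/v^2$, and hence $L\psi_c=Z$. Since $G_1$ is tangential, (3.4.1) gives $N\psi_c=G_1Z=0$ on that surface. By (2.2.4), $EN\psi_c=0$. As $[E,t]=1$, the normal derivative of $N\psi_c$ vanishes there as well.

Uniqueness for the wave equation now gives $N\psi_c=0$ in a convex neighborhood of $(x_0,t(x_0))$. By (2.3.1b), $\psi_c=\mathcal D_b^\dagger\chi_c^b$ with $\Box\chi^b_c=0$ and $\chi$ smooth in $(x,c)$. Then (3.3.4) gives

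$$L\psi_c=\mathcal T_a^\dagger\eta_c^a\ ,\qquad\eta_c^a=(X_b{}^a)^\dagger\chi_c^b\ .$$

Put $\xi^a(x)=\eta^a_{t(x)}(x)$. Because $\mathcal T_a^\dagger$ is tangential, $\mathcal T_a^\dagger\xi^a=L\psi_c=Z$ on each surface $t=c$. We have shown that, locally,

$$G_1Z=0\quad\Longleftrightarrow\quad Z=\mathcal T_a^\dagger\xi^a\ .\tag{3.4.3}$$

Finally, let two solutions $(t,Z)$ and $(t',Z')$ have the same $C=N\psi$. For $0\le\lambda\le1$, the function $t_\lambda=(1-\lambda)t+\lambda t'$ has timelike gradient. With $L_\lambda$ built from $t_\lambda$, the pairs $(t_\lambda,L_\lambda\psi)$ form a path of solutions with fixed $C$.

The transformation (3.2.1) with $\epsilon=t'-t$ also fixes $C$, by (3.2.3). It therefore differs from the tangent to this path by an element of the kernel of $G_1$, which is a $\xi$ transformation. The endpoints of the path differ from $Z$ and $Z'$ by $\xi$ transformations for the same reason. The two solutions are thus locally gauge equivalent. This completes (B).

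### 3.5. Gauge fixing

To find the norms we choose the gauge $t=x^0$ and Fourier transform in space. Put $\omega=|\mathbf p|$ and $w=i(\partial_0+\tau)$. Then

$$G=\frac{\Pi(w,\mathbf p)}{w^2-\omega^2}=\text{polynomial}+\frac{\omega^{2k}}{2\omega}\left[\frac{e_+}{w-\omega}-(-1)^{2k}\frac{e_-}{w+\omega}\right]\ ,\tag{3.5.1}$$

where $e_\pm=e(\pm\mathbf p)$. These project onto the eigenvalues $\pm k$ of one hermitian boost, so $e_+e_-=0$. Using

$$\frac1{w\mp\omega}=-\frac i\tau+\frac{i\partial_0\mp\omega}{\tau^2}+\cdots\ ,$$

we find

$$G_1=-i\,\frac{\omega^{2k}}{2\omega}\left[e_+-(-1)^{2k}e_-\right]\ ,\tag{3.5.2a}$$

$$G_2=\frac{\omega^{2k}}{2\omega}\left[e_+(i\partial_0-\omega)+(-1)^{2k}e_-(-i\partial_0-\omega)\right]\ .\tag{3.5.2b}$$

Only $e_\pm Z$ appear in $S$ or $C$. Define

$$\alpha(\mathbf p)=\sqrt{\frac{\omega^{2k}}{2\omega}}\;e_+Z(\mathbf p)\ ,\qquad\beta(-\mathbf p)^*=\sqrt{\frac{\omega^{2k}}{2\omega}}\;e_-Z(\mathbf p)\ .$$

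We take $Z$ commuting for integer $k$ and anticommuting otherwise. Reordering the $\beta$'s then cancels the factor $(-1)^{2k}$:

$$S=\int dx^0\frac{d^{D-1}p}{(2\pi)^{D-1}}\left[\alpha^\dagger(i\partial_0-\omega)\alpha+\beta^\dagger(i\partial_0-\omega)\beta\right]\ .\tag{3.5.3}$$

These are unconstrained oscillators with positive norm and energy $\omega$. Canonical quantization gives

$$\langle C(x)C^\dagger(y)\rangle=\int\frac{d^{D-1}p}{(2\pi)^{D-1}\,2\omega}\;\Pi(p)\,e^{ip\cdot(x-y)}\ ,\qquad p^0=\omega\ .\tag{3.5.4}$$

This is covariant by (2.2.3), and $\Pi(p)$ has range $W_p$. So the $\alpha$ quanta form the Wigner representation labeled by $W$, and the $\beta$ quanta are their antiparticles.

If $V$ is a real representation, the $M_{ab}$ can be chosen real, and we can take $Z$ real. Then $\beta=\alpha$, and $\frac12S$ contains exactly one copy of $W$. This applies to all self-dual bosons in $D=2$ mod 4, where the Hodge dual on middle forms squares to $+1$. This proves (C).

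### 3.6. Masses

For a massive particle, $W$ is a representation of Spin($D-1$). We use dimensional reduction, as in sect. 2.2 of [0.1]. Perform the construction in $D+1$ dimensions, take $t$ independent of the extra coordinate, and set the extra momentum $p_m$ equal to $m\ne0$ on a complex $Z$.

All the operators above have coefficients independent of the extra coordinate, so their identities are unchanged. The sequence (2.3.2) remains exact: setting $p_m=m$ in a graded module is equivalent to inverting $p_m$ and taking the degree-zero part, and both steps preserve exactness.

The wave equation in sects. 2.3 and 3.4 becomes the Klein-Gordon equation. In sect. 3.5, $\mathbf p$ is replaced by $(\mathbf p,m)$. Thus (A-C) hold for massive fields in $D\ge3$, including the self-dual ones in odd $D$.

### 3.7. Examples

For a Weyl spinor, $k=\frac12$. Write $M_{0i}=\frac12\gamma_i$, with $\{\gamma_i,\gamma_j\}=2\delta_{ij}$, and put $\gamma_\pm(p)=p^0\pm\gamma_ip^i$. Then

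$$\Pi=\tfrac12\gamma_+(p)\ ,\qquad C=-\frac{i\gamma_+(v)}{2v^2}Z\ ,\qquad E=-\frac{\gamma_+(v)\gamma_-(\partial)}{v^2}\ .$$

The relation between $Z$ and $C$ is algebraic and invertible, and

$$S=-\int Z^\dagger EC=2\int C^\dagger\gamma_-(p)\,C\ .\tag{3.7.1}$$

The scalar drops out, leaving the Weyl action.

For a self-dual form in $D=2$ mod 4, $k=1$. The wedge product identifies $Z$ with an anti-self-dual form. On solutions of the wave equation, $N\psi$ is proportional to the exterior derivative of the divergence of $\psi$. For the data (3.4.2) that divergence is $\mathcal A=\iota_uZ$ on $t=c$.

So, up to normalization, $C$ is the self-dual form that agrees with $F=d\mathcal A$ along these surfaces:

$$C\propto F-v\wedge\iota_u(F-*F)\ .$$

The constraints $\mathcal T_aC=0$ give $dC=v\wedge EC$, and opposite duality gives $Z\wedge EC=2v\wedge\mathcal A\wedge EC$. Hence

$$S\propto\int\mathcal A\wedge dC\propto\int F\wedge v\wedge\iota_u(F-*F)\ ,\tag{3.7.2}$$

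which is the PST action [1.9].

For the (2,2) tensor in $D=6$, $Z$ is real with 35 components, and $C$ contains three derivatives. This matches the traceless prepotential and its Cotton tensor in [1.11].

The first bosonic cases beyond [1.13] are the chiral (2,1) tensor, where $Z$ has 70 components and describes 8 states, and the chiral (3,3) tensor. In $D=4$, (1.3.2) describes helicities $\pm k$ for every $k$, with duality acting manifestly as the phase of $Z$.

### Exercises

(1) Apply (1.3.1) in $D=2$, with $N=\partial_+^2$ and $Z=v_-\phi$. Show that the lagrangian is proportional to $\partial_+\phi\,\partial_-\phi-(v_+/v_-)(\partial_-\phi)^2$, up to a total derivative.

(2) Show that $Z\to(v^2)^nZ$ makes (1.3.2) polynomial for large enough $n$.

## 4. QUADRATIC ACTIONS

### 4.1. States

Let $D\ge4$ be even, and consider an arbitrary action

$$S=\int d^Dx\;\phi^\dagger K(p)\,\phi\ ,\qquad g^\dagger K(gp)\,g=K(p)\ .\tag{4.1.1}$$

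Here $\phi$ is any finite collection of tensors, which may obey algebraic trace or duality conditions. The matrix $K$ is polynomial, and hermitian for real $p$. Invariance is required only under the connected Lorentz group, so $\epsilon$-tensors are allowed. Real fields are included by complexifying their Fourier modes.

Fix $q=(1,0,\dots,0,1)$. A gauge invariance $\delta\phi=\rho(p)\lambda$ is given by a polynomial column $\rho$ with $K(p)\rho(p)=0$. The massless states of momentum $q$ are

$$\mathcal P=\ker K(q)\,/\,\{\rho(q)\}\ .\tag{4.1.2}$$

Their norm is the usual conserved one,

$$\langle\phi,\phi\rangle=\phi^\dagger\frac{\partial K}{\partial p^0}(q)\,\phi\ .\tag{4.1.3}$$

Differentiating $K\rho=0$ shows that it is well defined on $\mathcal P$.

We assume only that this norm is nondegenerate on $\mathcal P$. Nothing is assumed about massive or tachyonic modes. Let $\nu(W)$ be the number of positive-norm copies of $W$ in $\mathcal P$, minus the number of negative-norm copies. We will prove

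$$\nu(W)=\nu(\widetilde W)\ ,\tag{4.1.4}$$

which contains (D).

### 4.2. Signature

Cross the light cone along the line $p(z)=(1+z,0,\dots,0,1)$. The group SO($D-2$) fixes this line, so in a basis where it acts unitarily it commutes with $K(p(z))$. Let $K_W(z)$ be the block that acts on all field components of type $W$. Its signature is the number of positive eigenvalues minus the number of negative ones.

We first relate $\nu$ to this signature. By Rellich's theorem [4.1], *a hermitian matrix analytic in one real parameter has, locally, analytic eigenvalues and an analytic orthonormal basis of eigenvectors.* Call these $\kappa_i(z)$ and $f_i(z)$ for $K_W$. On $\ker K_W(0)$, the norm (4.1.3) is diagonal, with entries $\kappa_i'(0)$.

Suppose $\kappa_i(0)=0$, but $\kappa_i$ is not identically zero. For any gauge generator $\rho$,

$$\kappa_i(z)\,f_i(z)^\dagger\rho(p(z))=f_i(z)^\dagger K\rho=0\ .$$

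By continuity, $f_i(0)$ is orthogonal to every $\rho(q)$, so it is nonzero in $\mathcal P$. Nondegeneracy then requires $\kappa_i'(0)\ne0$.

If instead $\kappa_i$ vanishes identically, $f_i(0)$ has zero product (4.1.3) with every state. By nondegeneracy it is pure gauge.

The physical states thus correspond exactly to the eigenvalues that change sign at $z=0$, and the direction of the change is the sign of the norm. For small $z>0$,

$$\operatorname{sig}K_W(z)-\operatorname{sig}K_W(-z)=2\,\nu(W)\dim W\ .\tag{4.2.1}$$

We next compare $W$ with $\widetilde W$ off the cone. For tensors, the invariance condition in (4.1.1) is polynomial in the entries of the real matrix $g$. The connected Lorentz group is Zariski dense in the connected complex group SO($D,\mathbf C$). The condition therefore holds for *every* real Lorentz matrix of determinant 1, including those that reverse time.

For small $z\ne0$, let $n$ be a nonzero vector in the $(0,D-1)$ plane orthogonal to $p(z)$. It is not null. Let $g$ be the product of the reflections along $n$ and along the $x^1$ axis.

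This $g$ has determinant 1 and fixes $p(z)$, so it preserves the hermitian form $K(p(z))$. It acts on the transverse space as a reflection, so it maps the components of type $W$ onto those of type $\widetilde W$. Hence, for both signs of $z$,

$$\operatorname{sig}K_W(z)=\operatorname{sig}K_{\widetilde W}(z)\ .\tag{4.2.2}$$

Together, (4.2.1) and (4.2.2) give (4.1.4).

In an action of the form (4.1.1), a self-dual boson of positive norm must therefore be accompanied by one of two partners. The first is its mirror image with positive norm, as in [0.1]. The second is a copy of itself with negative norm, as in [1.8]. The action (1.3.2) needs neither.

### Exercises

(1) For a Weyl spinor, compute the two sides of (4.2.2) at spacelike momentum. Identify the step above that fails for spinors.

## REFERENCES

**Preface**

[0.1] W. Siegel, *Introduction to String Field Theory* (World Scientific, Singapore, 1988), hep-th/0107094.

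**Chapter 1**

[1.1] C.M. Hull, Nucl. Phys. B583 (2000) 237; JHEP 0012 (2000) 007.

[1.2] W. Siegel and B. Zwiebach, Nucl. Phys. B282 (1987) 125.

[1.3] J.M.F. Labastida, Nucl. Phys. B322 (1989) 185; K. Alkalaev, M. Grigoriev, and I. Tipunin, arXiv:0811.3999.

[1.4] N. Marcus and J.H. Schwarz, Phys. Lett. 115B (1982) 111.

[1.5] M. Henneaux and C. Teitelboim, Phys. Lett. B206 (1988) 650.

[1.6] W. Siegel, Nucl. Phys. B238 (1984) 307.

[1.7] B. McClain, Y.-S. Wu, and F. Yu, Nucl. Phys. B343 (1990) 689.

[1.8] A. Sen, arXiv:1511.08220; arXiv:1903.12196.

[1.9] P. Pasti, D. Sorokin, and M. Tonin, Phys. Rev. D55 (1997) 6292, hep-th/9611100.

[1.10] K. Mkrtchyan, arXiv:1908.01789; O. Evnin and K. Mkrtchyan, arXiv:2207.01767.

[1.11] M. Henneaux, V. Lekeu, and A. Leonard, arXiv:1612.02772; M. Henneaux, V. Lekeu, J. Matulich, and S. Prohazka, arXiv:1804.10125; M. Henneaux, S. Hörtner, and A. Leonard, Phys. Rev. D94 (2016) 105027.

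[1.12] T. Basile, arXiv:2409.12800.

[1.13] C.Y.-R. Chen, E. Joung, and K. Mkrtchyan, arXiv:2604.11884; arXiv:2611.03780.

**Chapter 2**

[2.1] S. Weinberg, Phys. Rev. 134 (1964) B882.

[2.2] R. Penrose, Proc. Roy. Soc. A284 (1965) 159.

[2.3] J.E. Humphreys, *Introduction to Lie Algebras and Representation Theory* (Springer, New York, 1972), sects. 13.4 and 22.

[2.4] L. Ehrenpreis, *Fourier Analysis in Several Complex Variables* (Wiley, New York, 1970); V.P. Palamodov, *Linear Differential Operators with Constant Coefficients* (Springer, Berlin, 1970); L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed. (North-Holland, Amsterdam, 1990), sect. 7.6.

**Chapter 4**

[4.1] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966), chapt. II, sect. 6.
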